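\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\t{\mathfrak t}\def\h{\mathfrak h}
\def\b{\mathfrak b}\def\p{\mathfrak p}\def\m{\mathfrak m}\def\n{\mathfrak n}
\def\q{\mathfrak q}\def\l{\mathfrak l}\def\u{\mathfrak u}
\def\C{\mathbf C}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\Re{\operatorname{Re}}\def\ch{\operatorname{ch}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title[A short proof of the reconstruction theorem]{A short proof of the reconstruction theorem for generalized Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\g,\k)$ be an algebraic reductive pair. Penkov and Zuckerman proved that a simple $(\g,\k)$-module of finite type with generic minimal $\k$-type is the unique simple submodule of a fundamental series module, determined by its $\n$-cohomology. We give a short proof which needs no spectral sequence, no Blattner-type formula and no finiteness theorem for $\n$-cohomology. The same argument proves the theorem for modules of infinite type, with no regularity assumption on the pair.
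\end{abstract}

\maketitle

\section*{Introduction}

This note gives a simpler proof of the main result of \cite{PZ1}, the first reconstruction theorem. The theorem recovers a simple generalized Harish-Chandra module with generic minimal $\k$-type $V(\mu)$ from one weight space of its $\n$-cohomology. We prove it in full, together with the other three theorems of \cite{PZ1}.

The idea is to work in the category $\cC$ of all $(\g,\k)$-modules with no $\k$-type of smaller norm than $V(\mu)$. On $\cC$, the relevant weight space of $\n$-cohomology lives in a single degree and is an exact functor $\cH$. A comparison of one highest weight with one lowest weight shows that the fundamental series modules lie in $\cC$ \emph{in every degree}, before any vanishing below the middle degree is known. One short argument then shows both that they vanish below the middle degree and that the middle one is right adjoint to $\cH$. The reconstruction theorems follow formally.

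For symmetric pairs the theory is due to Vogan \cite{V1}, \cite{V2}. The proof in \cite{PZ1} takes four spectral sequences and a multiplicity formula from \cite{V2}, after inspecting Vogan's arguments for their use of symmetry. It also needs the finite dimensionality of $\n$-cohomology, a second weight estimate for the vanishing theorem, the K\"unneth formula, Whitehead's lemma and a chain condition argument. Infinite type is treated separately, for regular pairs only, by the Casselman--Osborne theorem and localization. None of this is needed here. We know of no other proof for a general pair: the survey \cite{PZ4} quotes the theorem from \cite{PZ1}, and \cite{PZ2} obtains the minimal $\k$-type of the fundamental series from the same multiplicity formula. For $\k\simeq s\ell(2)$, the range of $\mu$ is enlarged in \cite{PZ3}, and \cite{PSZ} proves an equivalence of truncated categories by means of a left adjoint to the derived Zuckerman functor.

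Several of our ingredients are borrowed. The inequality in Lemma 1 is the one used in \cite{V2} and \cite{PZ1}. The passage through $\Ext_{\g,\t}$, and the device of mapping the first non-zero $F^l$ to itself, come from the same sources; Lemma 2 is the elementary corner case of the spectral sequences used there. The exact sequence in section 2 goes back to Dixmier \cite{D}. Proposition 1 is a form of the bottom layer argument (see \cite{KV}), and the last step follows the pattern of quotient categories \cite{G}. Our contribution is the shorter route through these ideas, and the resulting removal of all finiteness hypotheses.

Section 0 lists the notation and the four classical facts we quote. The theorems are stated in section 1. Theorem 1 is proved in section 2, and Theorems 2--4 in section 3. Section 4 discusses the hypotheses and the case $\k\simeq s\ell(2)$.

\section{Conventions}

We work over $\C$ and keep the setting of \cite{PZ1}. Thus $\g$ is a finite dimensional semisimple Lie algebra, $\k$ is an algebraic subalgebra reductive in $\g$, and $\t\subset\h$ are Cartan subalgebras of $\k$ and $\g$. Fix opposite Borel subalgebras $\b_\k=\t\oplus\n_\k$ and $\bar\b_\k=\t\oplus\bar\n_\k$ of $\k$. Let $s=\dim\n_\k$, and let $W_\k$ be the Weyl group of $\k$.

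The invariant form $\langle\,,\rangle$, normalized so that long roots have squared length $2$, gives $\g=\k\oplus\k^\perp$. It is positive definite on the real span of the $\t$-weights of $\g$. Real parts in $\t^*$ are taken with respect to this span, and we abbreviate $|\kappa|:=\Vert\Re\kappa\Vert$.

Weights are $\t$-weights unless we say otherwise. We write $X^\kappa$ for a weight space of $X$, and $\ch X$ for the multiset of weights of a finite dimensional $X$. Half the sum of a multiset $S$ is denoted by $\rho_S$, and $\rho:=\rho_{\ch\n_\k}$. A \emph{$\k$-type} $V(\delta)$ is a simple finite dimensional $\k$-module with highest weight $\delta$. For $\t\subset\l\subset\g$, an \emph{$(\l,\t)$-module} is an $\l$-module which is the sum of its weight spaces.

We use the following standard facts.

\smallskip
\noindent\textbf{(F1)} (\cite[Ch.~II]{KV}.) The category of $(\l,\t)$-modules has enough injectives, and enough projectives of the form $U(\l)\otimes_{U(\t)}Z$. For $\t\subset\l'\subset\l$, the functor $U(\l)\otimes_{U(\l')}(\cdot)$ is exact and left adjoint to restriction. Hence restriction preserves injectives, and
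$\Ext^\cdot_{\l,\t}(U(\l)\otimes_{U(\l')}Y,X)\cong\Ext^\cdot_{\l',\t}(Y,X)$.

\smallskip
\noindent\textbf{(F2)} (Poincar\'e duality, \cite[Ch.~III]{KV}.) If $\u$ is the nilradical of a parabolic subalgebra of $\g$ or $\k$, and $d=\dim\u$, then $H_i(\u,X)\cong H^{d-i}(\u,X)\otimes\Lambda^d\u$. This isomorphism is natural in $X$ and equivariant for the Levi factor.

\smallskip
\noindent\textbf{(F3)} (Kostant's theorem \cite{Ko}, rewritten by (F2).) The weights of $H_i(\n_\k,V(\delta))$ are the $w(\delta+\rho)+\rho$ with $w\in W_\k$ of length $s-i$.

\smallskip
\noindent\textbf{(F4)} (The relative Koszul complex, \cite[\S9]{BGG}.) Every $\k$-type $V$ has a resolution $0\to D_s\to\dots\to D_0\to V\to0$ with
\[
D_i=U(\k)\otimes_{U(\bar\b_\k)}\bigl(\Lambda^i(\k/\bar\b_\k)\otimes V\bigr).
\]

\section{Statement of results}

\subsection{Generic $\k$-types}
Fix a $\k$-type $V(\mu)$ and put $\lambda:=\mu+2\rho$. Assume that $\langle\Re\lambda,\beta\rangle\ne0$ for each non-zero weight $\beta$ of $\g$. Then $\g=\bar\n\oplus\m\oplus\n$, according to whether $\langle\Re\lambda,\beta\rangle$ is negative, zero or positive, and $\m$ is the centralizer of $\t$. Thus $\p:=\m\oplus\n$ is the minimal compatible parabolic subalgebra $\p_{\mu+2\rho}$ of \cite{PZ1}. We have $\n=\n_\k\oplus(\n\cap\k^\perp)$. Set
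\[
r:=\dim(\n\cap\k^\perp),\qquad \rho_\n:=\rho_{\ch\n},\qquad
\omega:=\lambda-2\rho_\n=\mu-2\rho_{\ch(\n\cap\k^\perp)}.
\]
The $\k$-type $V(\mu)$ is \emph{generic} if, in addition,
\begin{gather}
\langle\Re\lambda-\rho_\n,\alpha\rangle\ge0\quad\text{for all weights $\alpha$ of $\n_\k$},\tag{1}\\
\langle\Re\lambda-\rho_S,\rho_S\rangle>0\quad\text{for all non-empty submultisets $S$ of $\ch\n$}.\tag{2}
\end{gather}
In sections 1--3, $V(\mu)$ is generic. Condition (1) will not be used.

\subsection{Two categories}
A \emph{$(\g,\k)$-module} $M$ is a $\g$-module which is a direct sum of $\k$-types. It has \emph{finite type} if all isotypic components $M[\delta]$ are finite dimensional. A $\k$-type $V(\delta)$ of $M$ is \emph{minimal} if it minimizes $|\delta+2\rho|$ among the $\k$-types of $M$.

Let $\cC$ be the category of $(\g,\k)$-modules all of whose $\k$-types $V(\delta)$ satisfy $|\delta+2\rho|\ge|\lambda|$. It is closed under subquotients, and it contains every module with minimal $\k$-type $V(\mu)$. Let $\cE$ be the category of $\m$-modules on which $\t$ acts by $\omega$. We regard these as $\p$-modules with trivial action of $\n$. No finiteness condition is imposed in either category. Define
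\[
\cH:\cC\to\cE,\qquad \cH(M):=H^r(\n,M)^\omega .
\]

\subsection{$\n$-cohomology}

\begin{theorem}
For $M\in\cC$ we have $H^i(\n,M)^\omega=0$ if $i\ne r$, and there is a natural linear isomorphism
\[
\cH(M)\cong(M^{\n_\k})^\mu\otimes\Lambda^r(\n\cap\k^\perp)^*.
\]
\end{theorem}

After a choice of basis in two fixed lines, this reads
\begin{equation}
\cH(M)\cong\Hom_\k(V(\mu),M).\tag{3}
\end{equation}
In particular $\cH$ is exact.

\subsection{The fundamental series}
For $E\in\cE$ put $E':=E\otimes\Lambda^{r+s}\n$; here $\t$ acts by $\lambda$. Let $N(E)$ be the sum of the weight spaces of the $\g$-module $\Hom_{U(\p)}(U(\g),E')$. Let $\Gamma$ be the functor of $\k$-finite vectors, from $(\g,\t)$-modules to $(\g,\k)$-modules. The \emph{fundamental series} is
\[
F^i(E):=R^i\Gamma(N(E)).
\]
This is $F^i(\p,E)$ in the notation of \cite{PZ1}. We denote by $\bar F^s(E)$ the $\g$-submodule of $F^s(E)$ generated by $F^s(E)[\mu]$.

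\begin{theorem}
Let $E\in\cE$ be simple.

a) The weights of the center of $\k$ in $F^\cdot(E)$ lie in one coset of the group generated by its weights in $\g$. If $\dim E<\infty$, then $F^\cdot(E)$ has finite type and has central character $\theta_{\nu+\tilde\rho}$, in Harish-Chandra's parametrization. Here $\nu\in\h^*$ is the highest weight of $E$, and $\tilde\rho$ is half the sum of the positive roots, for a Borel subalgebra $\b$ of $\g$ with $\h\subset\b\subset\p$.

b) $F^i(E)=0$ for $i\ne s$.

c) $V(\mu)$ is the only minimal $\k$-type of $F^s(E)$, and its multiplicity is $\dim E$.

d) $\bar F^s(E)$ is simple and lies in every non-zero submodule of $F^s(E)$.

e) Every non-zero submodule $M$ of $F^s(E)$ satisfies $\cH(M)\cong E$ as $\m$-modules.
\end{theorem}

\subsection{Reconstruction theorems}

\begin{theorem}[First reconstruction theorem]
Let $M$ be a simple $(\g,\k)$-module having the generic $\k$-type $V(\mu)$ as a minimal $\k$-type. Then $E:=H^r(\n,M)^\omega$ is a simple $\p$-module, and there is a canonical isomorphism $M\cong\bar F^s(E)$. Moreover, $M$ has finite type if and only if $\dim E<\infty$.
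\end{theorem}

\begin{theorem}[Second reconstruction theorem]
If $\t$ contains a regular element of $\g$, then every $M$ as in Theorem 3 has finite type.
\end{theorem}

The numbering agrees with \cite{PZ1}. There, $E$ is assumed finite dimensional in Theorem 2, and $M$ is assumed of finite type in Theorem 3.

\section{$\n$-cohomology}

Choose a basis $x_1,\dots,x_r$ of $\n\cap\k^\perp$ consisting of weight vectors. Order it so that the weights $\beta_j$ satisfy $\langle\Re\lambda,\beta_1\rangle\ge\dots\ge\langle\Re\lambda,\beta_r\rangle$. For $A\subset\{1,\dots,r\}$ put $\beta_A:=\sum_{j\in A}\beta_j$.

\begin{lemma}
If $M\in\cC$ and $H_i(\n_\k,M)^{\lambda-\beta_A}\ne0$, then $A=\emptyset$ and $i=s$.
\end{lemma}

\begin{proof}
By (F3), $w(\delta+\rho)+\rho=\lambda-\beta_A$ for some $\k$-type $V(\delta)$ of $M$ and some $w$ of length $s-i$. Now $\rho-w\rho$ is a sum of $s-i$ distinct weights of $\n_\k$. Together with the $\beta_j$, $j\in A$, they form a submultiset $S$ of $\ch\n$, and $w(\delta+2\rho)=\lambda-2\rho_S$. Therefore
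\[
|\delta+2\rho|^2=|\lambda|^2-4\langle\Re\lambda-\rho_S,\rho_S\rangle .
\]
Since $M\in\cC$, condition (2) forces $S$ to be empty.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Put $\n_j:=\n_\k+\C x_1+\dots+\C x_j$, so that $\n_0=\n_\k$ and $\n_r=\n$. Our ordering gives $[\n,x_j]\subset\n_{j-1}$. Hence the $\n_j$ are subalgebras, and $[\n_j,\n_j]\subset\n_{j-1}$ for $j\ge1$. The quotient of the standard complex $\Lambda^\cdot\n_j\otimes M$ by its subcomplex $\Lambda^\cdot\n_{j-1}\otimes M$ is therefore the complex $(\Lambda^{\cdot-1}\n_{j-1}\otimes M)\otimes\C x_j$. For each weight $\kappa$ we obtain an exact sequence
\begin{multline}
H_i(\n_{j-1},M)^{\kappa-\beta_j}\to H_i(\n_{j-1},M)^{\kappa}\\
\to H_i(\n_j,M)^{\kappa}\to H_{i-1}(\n_{j-1},M)^{\kappa-\beta_j}.\tag{4}
\end{multline}
We claim that
\begin{equation}
H_i(\n_j,M)^{\lambda-\beta_A}=0\quad\text{for all $i$ and all non-empty }A\subset\{j+1,\dots,r\}.\tag{5}
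\end{equation}
For $j=0$ this is Lemma 1. To pass from $j-1$ to $j$, take $\kappa=\lambda-\beta_A$ in (4), and apply the induction hypothesis to $A$ and to $A\cup\{j\}$.

Now take $\kappa=\lambda$ in (4). The outer terms vanish by (5), so the inclusion $\n_\k\subset\n$ induces isomorphisms
\begin{equation}
H_i(\n_\k,M)^\lambda\cong H_i(\n,M)^\lambda.\tag{6}
\end{equation}
The left side is zero for $i\ne s$ by Lemma 1, and is $(M^{\n_\k})^\mu\otimes\Lambda^s\n_\k$ for $i=s$. The right side is $H^{r+s-i}(\n,M)^\omega\otimes\Lambda^{r+s}\n$ by (F2). This proves the theorem.
\end{proof}

\section{Characterization of the fundamental series}

Let $Q$ be the set of all sums of weights of $\n$, with repetitions and the empty sum allowed. Each non-zero $\eta\in Q$ has $\langle\Re\lambda,\eta\rangle>0$, so $Q\cap(-Q)=\{0\}$.

Put $\q:=\t\oplus\bar\n$. By the Poincar\'e--Birkhoff--Witt theorem, $N(E)$ is, as a $\q$-module, the sum of the weight spaces of $\Hom_{U(\t)}(U(\q),E')$. This has two consequences.

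\smallskip
\noindent\textbf{(N1)} $N(E)^{\lambda+\eta}=\Hom_\C(U(\bar\n)^{-\eta},E')$. So $N$ is exact, the weights of $N(E)$ lie in $\lambda+Q$, and $N(E)^\lambda=E'$ is killed by $\bar\n$. The weight spaces are finite dimensional if $E$ is.

\smallskip
\noindent\textbf{(N2)} $\Hom_\q(Y,N(E))=\Hom_\t(Y,E')$ for every $(\q,\t)$-module $Y$. So $N(E)$ is an injective $(\q,\t)$-module, and by (F1) an injective $(\bar\b_\k,\t)$-module.

\begin{proposition}
Let $E\in\cE$.

a) $F^i(E)=0$ for $i>s$. If $\dim E<\infty$, each $F^i(E)$ has finite type.

b) Every $\k$-type $V(\delta)$ of $F^i(E)$ has $\delta\in\mu+Q$, and $|\delta+2\rho|>|\lambda|$ unless $\delta=\mu$. In particular $F^i(E)\in\cC$ for all $i$.

c) There is a linear isomorphism $\Hom_\k(V(\mu),F^s(E))\cong E$, natural in $E$.
\end{proposition}

\begin{proof}
Let $V=V(\delta)$, and let $I^\cdot$ be an injective resolution of the $(\g,\t)$-module $N(E)$. By (F1) it is also an injective resolution over $(\k,\t)$. The functor $\Hom_\k(V,\cdot)$ is exact on $(\g,\k)$-modules, and $\Hom_\k(V,\Gamma I^\cdot)=\Hom_\k(V,I^\cdot)$. Hence
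\[
\Hom_\k(V,F^i(E))=\Ext^i_{\k,\t}(V,N(E)).
\]
By (F1) and (N2), the terms of the resolution (F4) are acyclic for $\Hom_\k(\cdot,N(E))$. So this space is the $i$-th cohomology of a complex
\[
K^i=\Hom_{\bar\b_\k}\bigl(\Lambda^i(\k/\bar\b_\k)\otimes V,\;N(E)\bigr),\qquad 0\le i\le s.
\]
With (N1), this proves a).

The weights of $\Lambda^\cdot(\k/\bar\b_\k)\otimes V$ lie in $\delta+2\rho-Q$, and $\delta+2\rho$ occurs exactly once, in degree $s$. The weights of $N(E)$ lie in $\mu+2\rho+Q$. Thus $K^\cdot=0$ unless $\eta:=\delta-\mu\in Q$. For non-zero $\eta\in Q$ we have
\[
|\lambda+\eta|^2=|\lambda|^2+2\langle\Re\lambda,\eta\rangle+|\eta|^2>|\lambda|^2 .
\]
This proves b).

If $\delta=\mu$, the only possible common weight is $\lambda$. Then $K^i=0$ for $i<s$, and an element of $K^s$ is determined by a linear map from the highest weight line to $N(E)^\lambda=E'$. Every such map, extended by zero on the other weight spaces, commutes with $\bar\b_\k$, because $\bar\n_\k$ lowers weights and kills $N(E)^\lambda$. Hence $K^s\cong E$ naturally in $E$, which is c).
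\end{proof}

\begin{lemma}
Let $\mathcal A,\mathcal B$ be abelian categories, where $\mathcal A$ has enough injectives and enough projectives.

a) Suppose $G:\mathcal A\to\mathcal B$ has an exact left adjoint $T$. If $R^iG(X)=0$ for $i<l$, then $\Ext^l_{\mathcal A}(TY,X)\cong\Hom_{\mathcal B}(Y,R^lG(X))$.

b) Suppose $J:\mathcal A\to\mathcal B$ has an exact right adjoint $T$. If $L_iJ(X)=0$ for $i<l$, then $\Ext^l_{\mathcal A}(X,TY)\cong\Hom_{\mathcal B}(L_lJ(X),Y)$.

Both isomorphisms are natural in $Y$ and in such $X$.
\end{lemma}

\begin{proof}
For a), apply $G$ to an injective resolution of $X$. Since $T$ is exact, the result is a complex $C^\cdot$ of injectives, and $\Ext^l(TY,X)=H^l(\Hom(Y,C^\cdot))$. Let $B^i\subset Z^i\subset C^i$ be the coboundaries and cocycles. For $i<l$ the sequence $0\to B^i\to C^i\to B^{i+1}\to0$ is exact. Starting from $B^0=0$, we see inductively that it splits and that $B^{i+1}$ is injective. Hence $B^l$ is a direct summand of $Z^l$, and
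\[
H^l(\Hom(Y,C^\cdot))=\Hom(Y,Z^l)/\Hom(Y,B^l)=\Hom(Y,Z^l/B^l).
\]
These identifications do not depend on the splittings, so they are natural. Part b) is part a) for the opposite categories.
\end{proof}

\begin{proposition}
For $E\in\cE$ we have $F^i(E)=0$ if $i<s$. The functor $F^s:\cE\to\cC$ is right adjoint to $\cH$:
\begin{equation}
\Hom_\g(M,F^s(E))\cong\Hom_\m(\cH(M),E)\qquad(M\in\cC,\ E\in\cE).\tag{7}
\end{equation}
\end{proposition}

\begin{proof}
For any $(\g,\t)$-module $X$, Frobenius reciprocity gives
\begin{equation}
\Hom_\g(X,N(E))=\Hom_\p(X,E')=\Hom_\m(H_0(\n,X)^\lambda,E').\tag{8}
\end{equation}
So the exact functor $N$ is right adjoint to $J(X):=H_0(\n,X)^\lambda\otimes(\Lambda^{r+s}\n)^*$. The projectives in (F1) are free over $U(\n)$. Hence the derived functors of $J$ are given by $\n$-homology, and (F2) yields $L_iJ(X)=H^{r+s-i}(\n,X)^\omega$. By Theorem 1, for $M\in\cC$ we have $L_iJ(M)=0$ if $i<s$, and $L_sJ(M)=\cH(M)$.

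Let $0\le l\le s$, and suppose that $F^i(E)=0$ for $i<l$; this is vacuous if $l=0$. Apply Lemma 2\,a) to $\Gamma$, whose left adjoint is the inclusion, and Lemma 2\,b) to $J$. For all $M\in\cC$ we get
\[
\Hom_\g(M,F^l(E))\cong\Ext^l_{\g,\t}(M,N(E))\cong\Hom_\m(L_lJ(M),E).
\]
If $l<s$, the right side is zero. By Proposition 1\,b) we may take $M=F^l(E)$, and so $F^l(E)=0$. By induction we reach $l=s$, where the display is (7).
\end{proof}

Let $\varepsilon_E:\cH(F^s(E))\to E$ be the counit of this adjunction. Thus (7) sends a map $f:M\to F^s(E)$ to $\varepsilon_E\circ\cH(f)$.

\begin{proposition}
The $\m$-homomorphism $\varepsilon_E$ is bijective for every $E\in\cE$.
\end{proposition}

\begin{proof}
By (3) and Proposition 1\,c), there is a linear isomorphism $\phi_E:E\to\cH(F^s(E))$, natural in $E$. In particular $F^s(q)=0$ implies $q=0$. Let $q$ be the projection of $E$ onto the cokernel of $\varepsilon_E$. Under (7), $F^s(q)$ corresponds to $q\circ\varepsilon_E=0$. So $q=0$, and $\varepsilon_E$ is surjective. If $\dim E<\infty$, we are done by counting dimensions; this case suffices for modules of finite type.

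In general, $\m$ is the direct sum of the ideals $\t$ and $\m\cap\t^\perp$. So $\cE$ is the category of modules over the domain $R:=U(\m\cap\t^\perp)$. Put $a:=\varepsilon_R\phi_R(1)$. Naturality with respect to the maps $R\to E$, $u\mapsto ue$, shows that $\varepsilon_E\phi_E$ is multiplication by $a$ on every $E$. Surjectivity for $E=R$ gives $ab=1$ for some $b\in R$. Then $a(ba-1)=0$, so $ba=1$. Thus $\varepsilon_E\phi_E$ is bijective, and so is $\varepsilon_E$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Parts b), c), and all of a) except the central character, are contained in Propositions 1 and 2.

Let $\iota:M\to F^s(E)$ be the inclusion of a non-zero submodule. By (7), $\varepsilon_E\circ\cH(\iota)$ is non-zero, hence onto the simple module $E$. It is injective by Proposition 3 and the exactness of $\cH$. This proves e). It also shows that $\cH(\iota)$ is bijective, so $M[\mu]=F^s(E)[\mu]$ by (3). Hence $M$ contains the non-zero module $\bar F^s(E)$, which proves d).

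Finally, let $\dim E<\infty$, and let $\sigma$ be the sum of the roots of $\h$ in $\n$. The $\m$-module $N(E)^\lambda=E'$ is generated by a vector of $\h$-weight $\nu+\sigma$. This is a highest weight vector for the Borel subalgebra $(\b\cap\m)\oplus\bar\n$, whose half sum of roots is $\tilde\rho-\sigma$. So for $z$ in the center of $U(\g)$, the element $z-\theta_{\nu+\tilde\rho}(z)$ kills $N(E)^\lambda$. By (8) with $X=N(E)$, it kills $N(E)$. Its action on an injective resolution of $N(E)$ is then homotopic to zero, so it kills $F^\cdot(E)$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We have $M\in\cC$, and $E=\cH(M)\ne0$ by (3). Let $q:E\to E_1$ be any non-zero morphism in $\cE$. By (7), $q=\varepsilon_{E_1}\circ\cH(f)$ for a unique non-zero $f:M\to F^s(E_1)$. As $M$ is simple, $f$ is injective. Hence $q$ is injective, by Proposition 3 and the exactness of $\cH$. Applying this to quotient maps, we conclude that $E$ is simple.

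For $q=\mathrm{id}_E$, the map $f$ is a canonical embedding $M\to F^s(E)$. Its image is $\bar F^s(E)$ by Theorem 2\,d). If $M$ has finite type, then $\dim E<\infty$ by (3). The converse follows from Theorem 2\,a).
\end{proof}

\begin{proof}[Proof of Theorem 4]
Here $\m=\h$ is abelian. The simple $\m$-module $E$ of Theorem 3 is therefore one dimensional, by the Nullstellensatz. Hence $M$ has finite type.
\end{proof}

\section{Discussion and examples}

By Theorems 2 and 3, $\cH$ and $\bar F^s$ give mutually inverse bijections between the isomorphism classes of simple $(\g,\k)$-modules with minimal $\k$-type $V(\mu)$ and those of simple objects of $\cE$. If $\t$ contains no regular element, then $[\m,\m]\ne0$, and $\cE$ has infinite dimensional simple objects. In that case every generic $\k$-type is the minimal $\k$-type of a simple module of infinite type. So the hypothesis of Theorem 4 is necessary.

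Genericity entered only through Lemma 1, and section 3 used (6) only in degrees $i\le s$. This allows a weaker hypothesis. Drop (1), and require (2) only for those non-empty $S$ which consist of weights of $\n_\k$ together with at most $s+1$ of the $\beta_j$. Then Lemma 1 holds for $\#A\le s+1$. The same induction gives (5) whenever $i+\#A\le s+1$, and hence (6) for $i\le s$. Theorems 2--4 therefore remain true, with the same proofs.

For example, let $\k\simeq s\ell(2)$, and identify weights with integers so that $\rho=1$. Then $s=1$ and $\beta_1\ge\beta_2\ge\cdots$; we set $\beta_j=0$ for $j>r$. The weaker hypothesis reads
\[
\mu+1>\tfrac12(\beta_1+\beta_2).
\]
So the proof also covers the range $\mu\ge\frac12(\beta_1+\beta_2)$ obtained in \cite{PZ3}. For the principal $s\ell(2)$ in $so(5)$, the $\beta_j$ are $6,4,2$. Genericity means $\mu\ge6$, while the weaker hypothesis means $\mu\ge5$.

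\end{document}
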